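\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{result}{Result}
\begin{document}
\title{Branes: optimal limits on loitering and transient acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive analytical limits on loitering and transient acceleration for the Cardassian, Randall-Sundrum and Dvali-Gabadadze-Porrati (DGP) models. The last is taken with arbitrary tension, bulk cosmological constant and dark radiation. We find the narrowest loitering period that a mirror-symmetric brane can produce, and optimal necessary conditions for the acceleration to end. We apply them to DESI and Planck data, assuming a flat universe and standard acoustic physics. A loitering period at $z=20$ lowers the Hubble function by at most $3\%$. On the normal branch the present acceleration cannot end. On the self-accelerating branch, an end without a future singularity is rejected at $5\sigma$. Asymmetric branes with disappearing dark energy, whose viability had been left open, require $H_0\le 56.6\pm2.0$ km/s/Mpc.
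\end{abstract}

\section{Introduction}
Extra dimensions entered gravitation a century ago as a way of unifying the interactions. They reached observational cosmology with brane models, in which matter stays on a $3+1$ surface while gravity also explores the bulk. The Friedmann equation is then modified: by a power of the density in the Cardassian model \citep{FL02}, by a quadratic term and dark radiation in the model of \citet{RS99}, and by a square root in the DGP model \citep{DGP00}.

Two consequences have attracted attention. The acceleration may be transient \citep{SS03}, which would remove the future event horizon. The universe may also loiter at high redshift \citep{SS05}, which would leave more time for the first objects to form. \citet{Fay06} fitted the three models to supernovae with CMB priors and found that both effects are usually excluded. That conclusion came from scanning selected parameter ranges. It set no limit on the amount of loitering, and its DGP model had no tension, bulk cosmological constant or dark radiation. These are the terms with which Sahni and Shtanov produce the two effects.

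The more general models have been tested in part. \citet{AS02,AS06} fitted both branches without dark radiation. \citet{ABS17} fitted the normal branch with it, and \citet{Mis25} and \citet{Dai26} confronted DGP models with DESI. The closest work on loitering is by \citet{EMM05}. They saw that loitering lengthens the distance to last scattering and scanned two brane parameters with the others fixed. They also proved a general bound on the age gained, $0.22$ Gyr at $z=6$. For transient acceleration, \citet{CGP07} and \citet{SSST09} showed that it is easier to obtain when the two sides of the brane differ. The latter left open whether such models can pass the cosmological tests.

Our aim is to replace these scans by inequalities that hold for all values of the brane parameters. We obtain the optimal lower bound on the profile of a loitering period (Result \ref{loit}). We also obtain optimal conditions for transient acceleration on the normal, self-accelerating and asymmetric branches (Results \ref{eternal}, \ref{plus} and \ref{asym}). The last of these answers the question of \citet{SSST09} in the negative. Inequalities between acoustic distances were used in a similar spirit by \citet{LC25} for non-phantom dark energy. Our main observable is a version of the matter-era distance excess studied by \citet{Wei26}.

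Section \ref{s2} sets out the framework and the data. Sections \ref{s3}--\ref{s5} treat the three theories, and Sect.~\ref{s6} concludes.

\section{Geometrical and physical frameworks}\label{s2}
We consider an FLRW universe with scale factor $a$ and curvature $k$, and set
$$x=1+z,\qquad s=x^4,\qquad y=H^2+k/a^2 .$$
The brane contains dust and radiation, which contribute
$$F=8\pi G\rho/3=\mu x^3+rx^4 .$$
Note that $F$ is strictly concave in $s$. Each Friedmann equation takes the form $y=F+f$, where $f$ acts as dark energy with barotropic index $\gamma_\phi=xf_x/(3f)$. For any curvature,
\begin{equation}\label{J}
J\equiv-2\ddot a/a=xy_x-2y .
\end{equation}
We use the following terms.
\begin{itemize}
\item An acceleration is \emph{transient} if $\ddot a>0$ at some time and $\ddot a\le0$ later.
\item A universe \emph{loiters} when $H$ dips below its $\Lambda$CDM value. The redshift and depth of the dip are defined in Sect.~\ref{sloit}.
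\item A model has a \emph{big bang} if it extends to $x=\infty$.
\item A \emph{quiescent singularity} is a point where $\ddot a$ diverges while $a$ and $H$ stay finite \citep{ShS02}.
\end{itemize}

Take a flat universe, with $z_1=0.934$ and last scattering at $z_*=1089.9$. As a reference we use the $\Lambda$CDM law that has the same matter and the same Hubble function at $z_1$,
$$H_\Lambda^2=R=F+\lambda,\qquad\lambda=f(x_1).$$
The excess distance is
$$\delta\chi=\int_{x_1}^{x_*}\Big(\frac1H-\frac1{\sqrt R}\Big)dx .$$
It is measured by the baryon oscillations at $z_1$ \citep{DESI} and by the CMB \citep{Planck}, whatever happens at $z<z_1$. In units of the sound horizon $r_d$, Appendix \ref{app} gives
\begin{equation}\label{data}
\delta\chi=0.37\pm0.25,\qquad\text{so}\quad-0.13\le\delta\chi\le0.87\quad(2\sigma).
\end{equation}
Here we assume that the brane terms leave the acoustic physics unchanged, so that the Planck values of $\mu$, $r_d$ and the acoustic angle apply. The five Results do not need this assumption, but their numerical applications do.

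Two properties will serve for several theories. Both rest on convexity in $s=(1+z)^4$.

\begin{result}\label{eternal}
Let $y=\mu x^3+h(s)$ with $\mu\ge0$ and $h$ convex for $x\le x_0$. If $\ddot a>0$ at $x_0$ and $\mu x_0^3\le\frac43y(x_0)$, the acceleration never ends.
\end{result}
To prove it, put $u=x/x_0\le1$ and $M=\mu x_0^3$, and let the subscript $0$ denote values at $x_0$. Convexity gives $h'\le h_0'$ and $h\ge h_0+h_0'(s-s_0)$. Hence
$$J=Mu^3+4sh'-2h\le Mu^3+2s_0h_0'(1+u^4)-2h_0 .$$
We eliminate $h_0=y_0-M$ and $2s_0h_0'=J_0/2+y_0-3M/2$, and use $u^3\le(1+3u^4)/4$. This leaves
\begin{equation}\label{Jb}
J\le\tfrac12J_0(1+u^4)-\big(y_0-\tfrac34M\big)(1-u^4)<0 ,
\end{equation}
as claimed. At the present time the condition reads $\Omega_{m_0}\le\frac43(1-\Omega_{k_0})$.

\begin{result}\label{band}
In a flat universe, define for $x_1<x\le x_*$
$$w(x)=R(x)\int_{x_1}^{x_*}\frac{T(x')\,dx'}{2R(x')^{3/2}},\qquad T(x')=\min\Big(1,\frac{s'-s_1}{s-s_1}\Big).$$
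If $f$ is convex and non-increasing in $s$, then $0\le1-H^2/R\le\delta\chi/w$. If $f$ is concave and non-decreasing, then $0\le1-\sqrt R/H\le-\delta\chi/(2w)$.
\end{result}
In both cases $\Delta=|f-\lambda|$ is concave, non-decreasing and zero at $s_1$. Thus $\Delta(x')\ge\Delta(x)T(x')$. In the first case we integrate the tangent inequality
\begin{equation}\label{tan}
(R-\Delta)^{-1/2}-R^{-1/2}\ge\Delta/(2R^{3/2}).
\end{equation}
In the second, put $\epsilon=\Delta(x)/R(x)$ and $v=R(x)T(x')/R(x')$. Since $R$ is positive, increasing and concave in $s$, we have $0\le v\le1$. By concavity in $v$,
$$1-(1+\epsilon v)^{-1/2}\ge v\big[1-(1+\epsilon)^{-1/2}\big].$$
Dividing by $\sqrt{R(x')}$ and integrating ends the proof.

Appendix \ref{app} shows that $w\ge8.1$ for $5\le z\le30$. With (\ref{data}), every model covered by Result \ref{band} obeys
\begin{equation}\label{near}
0.944\le H/H_\Lambda\le1.009\qquad(5\le z\le30).
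\end{equation}

\section{Cardassian theory}\label{s3}
\subsection{Field equations}
When the Cardassian term is built on the dust density,
$$y=F+f_0\,s^{3(1+\nu)/4},\qquad f_0>0 .$$
Equation (\ref{J}) becomes $J=\mu x^3+2rx^4+(1+3\nu)f$, so acceleration requires $\nu<-1/3$.

\subsection{Flat universe and CDM}
The ratio $J/f$ increases with $x$, and we recover the known absence of transient acceleration. For $\nu\le-1$, $f$ is convex and non-increasing in $s$. For $-1\le\nu<-1/3$, it is concave and non-decreasing. The limit (\ref{near}) therefore holds for every accelerating model.

\section{Randall-Sundrum theory}\label{s4}
\subsection{Field equations}
With a positive tension,
\begin{equation}\label{RS}
y=F+\eta F^2+ms+b,\qquad\eta>0 .
\end{equation}
The dark radiation coefficient $m$ and the constant $b$ may have either sign.

\subsection{Flat or curved universe}
The function $F^2=\mu^2s^{3/2}+2\mu rs^{7/4}+r^2s^2$ is convex, so Result \ref{eternal} applies. The present acceleration is eternal whenever $\Omega_{m_0}\le\frac43(1-\Omega_{k_0})$, whatever the dark radiation.

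The constant $4/3$ cannot be raised. As $\eta\to0$, $h$ becomes linear and $dJ/du=2J_0+4y_0-3M$ at $u=1$. If $M>4y_0/3$ and $J_0$ is negative and small, $J$ changes sign shortly afterwards.

Loitering in this theory is a limiting case of the DGP problem, and is treated in Sect.~\ref{sloit}.

\section{DGP theory}\label{s5}
\subsection{Field equations}
We include a tension term $B$, a bulk cosmological constant $\Lambda_b$ and dark radiation $C$. With mirror symmetry \citep{SS03},
$$y=F+B+\frac2{\ell^2}\pm\frac2\ell\sqrt{\frac1{\ell^2}+F+B-\frac{\Lambda_b}6-\frac C{a^4}}\ ,$$
where $\ell$ is twice the cross-over scale. The model of \citet{Fay06} has $B=\Lambda_b=C=0$. We write
\begin{equation}\label{DGP}
f=b\pm g,\qquad g^2=\alpha+\beta F+\xi s=\alpha+\beta\mu x^3+\bar\xi x^4 .
\end{equation}
Here $\beta=4/\ell^2>0$, $\xi=-\beta C/a_0^4$ and $\bar\xi=\xi+\beta r$. The constants $b$, $\alpha$ and $\xi$ are arbitrary.

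The function $g$ is the square root of a concave function of $s$, so it is concave. A big bang requires $\bar\xi\ge0$, and $g$ then increases with $x$. Hence Result \ref{band} and the limit (\ref{near}) hold for both signs. A zero of $g$ at $x>0$ is a quiescent singularity.

\subsection{The $+$ sign}
This is the self-accelerating branch.

\begin{result}\label{plus}
Take the $+$ sign, $k\le0$ and a big bang. Suppose that the universe accelerates at $x_0$, stops accelerating later, and never meets a quiescent singularity. Then $Z\equiv2xf_x-3f\ge0$ for all $x\ge x_0$. Thus $\gamma_\phi\ge1/2$ wherever $f>0$, and the value $1/2$ is optimal.
\end{result}
Suppose first that $\alpha\ge0$. From (\ref{J}) and (\ref{DGP}),
$$J=\mu x^3+2rx^4-2b-j,\qquad j=\frac{4\alpha+\beta\mu x^3}{2g}.$$
For $u=x/x_0\le1$ we have $g\le g_0$, so
$$j_0-j\le\frac{\beta\mu x_0^3}{2g_0}(1-u^3)\le\frac13(xf_x)_0(1-u^3).$$
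Using $1-u^4\ge1-u^3$ and $J_0=(\mu x^3+2rx^4+xf_x-2f)_0$, we obtain
$$J\le u^3J_0+\tfrac23(1-u^3)Z_0 .$$
Since $J_0<0$, the acceleration can end only if $Z_0>0$. Moreover
$$Z=-3b+(\bar\xi x^4-3\alpha)/g$$
is non-decreasing in $x$, because $g$ and $x^4/g$ both increase. So $Z>0$ for all $x\ge x_0$.

Suppose now that $\alpha<0$. Then $g$ has a zero at some $x>0$. As this point is not reached, $H$ must vanish or tend to zero at some $x_e$ where $g_e\ge0$. There $y=k/a^2\le0$, so $f(x_e)<0$. For $x>x_e$,
$$f<g-g_e\le\frac{g^2-g_e^2}{g}\le\frac{g^2-\alpha}g\le\frac23xf_x ,$$
and again $Z>0$.

For optimality, take $k=\bar\xi=0$ and $b=-\sqrt\alpha$. These models return to matter domination. As $\alpha\to0$ they tend to the accelerating law $f\propto x^{3/2}$, for which $Z=0$. This completes the proof.

We now turn to the data. If such an acceleration is under way at any $z\le z_1$, then $f\ge\lambda(x/x_1)^{3/2}$ for $x\ge x_1$. This forces $\delta\chi\le-1.06$ (Appendix \ref{app}). The measured value exceeds that limit by $1.43\pm0.27$, so the whole class is rejected at $5\sigma$.

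The exception for singularities is needed. Take $\bar\xi=0$ and $\alpha=-\beta\mu x_s^3$ with $x_s<1$, and let $\beta\to0$. The past expansion tends to $\Lambda$CDM, yet $J\to+\infty$ at $x_s$ for every $\beta>0$. No distance measurement compatible with $\Lambda$CDM can exclude all these models.

\subsection{The $-$ sign}
\subsubsection{Transient acceleration}
This is the normal branch. Here $f=b-g$ is convex, so Result \ref{eternal} applies for any curvature and any dark radiation.

With a big bang, we may also replace $\mu$ in that result by its screened value $\mu[1-\beta/(2g_0)]$, when this is positive. Indeed, for $x\le x_0$,
$$\Big(\frac{\beta F}{2g_0}-g\Big)_{ss}=\frac\beta2\Big(\frac1{g_0}-\frac1g\Big)F_{ss}+\frac{g_s^2}g\ge0 .$$

\subsubsection{Loitering}\label{sloit}
Take a flat universe with $H(x_*)>H(x_1)$, and put $A=F-F_1$. These branes can mimic a change of Newton's constant \citep{SSV05}. To allow for this, we match the reference law at both ends:
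$$R=y_1+(y_*-y_1)A/A_* ,\qquad O(x)=\frac{y-y_1}{R-y_1}.$$
This is the $R$ of Sect.~\ref{s2} with $F$ rescaled to fit the expansion rate at last scattering. The function $O$ is a normalised form of the $Om$ diagnostic \citep{SSS08}.

We say that the universe loiters at $x_l\in(x_1,x_*)$ if $O$ has a minimum there, and we call $d=1-O(x_l)$ the depth. Since $1-H^2/R=(1-O)(1-y_1/R)$, at high redshift this is practically the usual definition through the minimum of $H/H_\Lambda$.

The following quantities depend on $x_l$ but on no brane parameter:
$$N=\frac A{A_l},\qquad\tau=\frac{s-s_1}{s_l-s_1},\qquad p=\frac{dN}{d\tau}\Big|_{x_l},\qquad1+2\theta_0=\frac p{1-p},$$
$$D_0=\sqrt{\theta_0^2+(1+2\theta_0)\tau}-\theta_0,\qquad\psi=\frac{D_0}N,\qquad\Sigma=\frac{\psi-\psi_*}{1-\psi_*}.$$
For dust and radiation, $3/4\le p<1$, so $\theta_0\ge1$.

\begin{result}\label{loit}
For the models (\ref{RS}) and (\ref{DGP}), $O$ has at most one stationary point in $x>x_1$. It exists only if the dark radiation is negative. It is a maximum for the $+$ sign and the absolute minimum otherwise. If the universe loiters at $x_l$ with depth $d$, then
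\begin{equation}\label{prof}
1-O(x)\ge d\,\Sigma(x)\qquad(x_1<x\le x_*).
\end{equation}
For every $x_l$ and $0<d<1$, equality is approached uniformly by models with the $-$ sign.
\end{result}
We prove this in four steps.

\emph{Reduction to one parameter.} Put $G=g-g_1$ and $\varphi=G/A$, so that $(y-y_1)/A=1\pm\varphi$. Equation (\ref{DGP}) gives
\begin{equation}\label{quad}
G^2+2g_1G=\beta A+\xi(s-s_1).
\end{equation}
Divide by $A$ and differentiate at a stationary point $x_l$ of $\varphi$:
$$\varphi^2A_s=\xi\,[(s-s_1)/A]_s .$$
The derivative on the right is positive, because $A$ is strictly concave and vanishes at $s_1$. So $\xi\ge0$. If $\xi=0$, then $G_l=0$, which contradicts (\ref{quad}) since $\beta>0$. Hence $\xi>0$, that is $C<0$, and $G$ is positive and increasing.

Now set $D=G/G_l$ and $\theta=g_1/G_l$. At $x_l$ we have $D=1$ and $dD/d\tau=p$. These two conditions fix the coefficients in (\ref{quad}):
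\begin{equation}\label{pencil}
D^2+2\theta D=2(\theta-\theta_0)N+(1+2\theta_0)\tau .
\end{equation}
The condition $\beta>0$ means $\theta>\theta_0$, and $D=D_0$ when $\theta=\theta_0$.

\emph{Uniqueness.} Equation (\ref{pencil}) is equivalent to
\begin{equation}\label{Q}
(N-D)(N+D+2\theta)=Q,\qquad Q=N^2+2\theta_0N-(1+2\theta_0)\tau .
\end{equation}
The polynomial $Q$ contains only $1,x^3,x^4,x^6,x^7,x^8$. The coefficient of $x^6$ is positive and those of $x^7$ and $x^8$ are non-negative. By Descartes' rule, $Q$ has at most three positive roots, counted with multiplicity. It vanishes at $x_1$ and twice at $x_l$, and is positive at infinity. So $Q>0$, and hence $D<N$, for all $x>x_1$ other than $x_l$. Any stationary point is therefore the strict absolute maximum of $\varphi$, and there is at most one.

\emph{The profile.} For the $-$ sign, $O(x)-O(x_l)$ is proportional to $1-D/N$ and equals $d$ at $x_*$. Thus
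\begin{equation}\label{O}
1-O(x)=d\left[1-\frac{N_*}N\,\frac{N-D}{N_*-D_*}\right].
\end{equation}
Differentiating (\ref{pencil}) at fixed $x$ gives $\partial_\theta D=(N-D)/(D+\theta)$. Hence, for $x\ne x_l$,
$$\partial_\theta\ln\frac{N-D}{N_*-D_*}=\frac1{D_*+\theta}-\frac1{D+\theta}\le0 ,$$
because $D\le D_*$. The right-hand side of (\ref{O}) is therefore smallest at $\theta=\theta_0$, where it equals $d\Sigma$.

For the Randall-Sundrum law (\ref{RS}), stationarity at $x_l$ reads
$$m(s_l-s_1)=-\eta A_l^2(1+2\theta_0).$$
So $m<0$, and $(y-y_1)/A$ equals a constant plus $\eta A_lQ/N$. By (\ref{Q}), this is the limit $\theta\to\infty$ of (\ref{O}), and the same conclusions hold.

\emph{Optimality.} Choose any $\theta>\theta_0$ and $0<\varphi_l<1$. Then $G=\varphi_lA_lD$ and $g_1=\theta G_l$ satisfy (\ref{quad}) with positive $\beta$ and $\xi$. They define a model with a big bang, whose depth
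$$d=\varphi_l\,\frac{1-D_*/N_*}{1-\varphi_lD_*/N_*}$$
takes every value in $(0,1)$. The constant $b$ and the normalisation of $F$ can be adjusted to give any prescribed $R$. Letting $\theta\to\theta_0$ ends the proof.

For $x_1\ll x_l\ll\mu/r$, the limiting profile is $D_0\simeq\sqrt{1+3(x/x_l)^4}-1$. This is the form that \citet{EMM05} used as an approximation. Result \ref{loit} shows that its exact version is the narrowest dip in the whole theory.

Integrating (\ref{prof}) gives the optimal relation between depth and distance. Together with (\ref{tan}), it yields a convenient linear form:
\begin{equation}\label{W}
\delta\chi\ge\int_{x_1}^{x_*}\Big(\frac1{\sqrt{R-d(R-y_1)\Sigma}}-\frac1{\sqrt R}\Big)dx\ \ge\ dW,
\end{equation}
$$W=\int_{x_1}^{x_*}\frac{(R-y_1)\Sigma}{2R^{3/2}}\,dx .$$
Also $H/H_\Lambda\ge\sqrt{1-d}$ at all redshifts between $z_1$ and $z_*$. The resulting limits are in Table \ref{t1}.

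For $z_l=20$, the Hubble function is lowered by at most $3.0\%$. The time from last scattering to $z=6$, about $0.93$ Gyr, then grows by less than $0.03$ Gyr. Part of the gain on the earlier limit of $0.22$ Gyr is due to better data: the age inequality of \citet{EMM05} would now give $0.06$ Gyr. That inequality does not limit the depth of the dip.

For the same limiting model, the brane term at last scattering is $d\psi_*\simeq0.15\%$ of $H^2$. This is well below the error on $\mu$, in line with our assumption on the acoustic physics.

\subsection{Without mirror symmetry}
When the two sides of the brane differ \citep{SSST09},
\begin{equation}\label{as}
f=B+\sum_{i=1,2}\frac{\zeta_i}{\ell_i}\sqrt{y+\kappa_i-C_i/a^4},\qquad\zeta_i=\pm1,\quad\kappa_i=-\Lambda_i/6 .
\end{equation}

\subsubsection{The $(--)$ branch}
Equation (\ref{as}) reads $\Phi(f,s)=B$, with
$$\Phi=f+\sum_i\ell_i^{-1}\sqrt{f+F(s)+\kappa_i-C_is/a_0^4}\,.$$
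The function $\Phi$ is jointly concave on a convex domain, and increases with $f$. On a chord joining two points of the solution we thus have $\Phi\ge B$, so the chord lies above the solution. Hence $f(s)$ is convex and Result \ref{eternal} applies. \citet{SSST09} had noted the absence of transient acceleration on this branch in the flat case with $C_i=0$.

If the branch extends to a big bang, $f$ is convex and bounded above by $B$ on a half-line. It is then non-increasing, and (\ref{near}) holds too.

\subsubsection{Disappearing dark energy on the four branches}
We now take the setting of \citet{SSST09}: $k=C_i=0$ and $\kappa_i\ge0$. Their transient models have $H\to0$ in the future. We also allow $H$ to reach zero in a finite time. In both cases $F=y-f(y)$ is an increasing function of $y=H^2$, non-negative down to $y=0$. With a prime for $d/dy$,
\begin{equation}\label{cond}
f(0)\le0,\qquad f'=\sum_i\frac{c_i}{\sqrt{y+\kappa_i}}\le1,\qquad c_i=\frac{\zeta_i}{2\ell_i}.
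\end{equation}
For $K>0$ and $c\ge0$, we introduce the increasing comparison law
\begin{equation}\label{hat}
\hat F(y)=K(v-1)^2\,\frac{v+2+2c}v,\qquad v=\sqrt{1+y/K}.
\end{equation}
The function $\hat f=y-\hat F$ satisfies $\hat f(0)=0$ and $\hat f'=(1+c)v^{-3}-cv^{-1}$, so $\hat f'(0)=1$.

\begin{result}\label{asym}
Let (\ref{cond}) hold up to $y_2>y_1>0$, with $0<f(y_1)\le\hat f(y_1)$ and $f(y_2)\ge\hat f(y_2)$. Then, on the whole of $[0,y_1]$, either $f\le\hat f$ or $f\le f(y_1)\sqrt{y/y_1}$. The law (\ref{hat}) is itself a limit of models satisfying (\ref{cond}).
\end{result}
The proof counts sign changes, as is usual for Chebyshev systems \citep{KS66}. Put $E=f-\hat f$ and $U=(y+K)^{3/2}E'$. Suppose that $E>0$ somewhere in $(0,y_1)$.

We have $E(0)\le0$, $E(y_1)\le0$ and $E(y_2)\ge0$. By the mean value theorem, $U$ takes in turn a positive, a negative and a non-negative value. Also $U(0^+)\le0$, by (\ref{cond}). So $U'$ takes in turn the signs $+,-,+$, and $U''$ the signs $-,+$.

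Now $(y+K)^{3/2}\hat f'$ is affine in $y$. Therefore
$$U''=\frac3{4\sqrt{y+K}}\sum_i\frac{c_i(K-\kappa_i)^2}{(y+\kappa_i)^{5/2}} .$$
Label the sides so that $\kappa_1\le\kappa_2$. The ratio $(y+\kappa_2)/(y+\kappa_1)$ is non-increasing, so $U''$ can pass from negative to positive only if $\kappa_1<\kappa_2$ and $c_1<0<c_2$. In that case $\sqrt{y+\kappa_2}\,f'$ increases, and
$$f(y)\le f'(y)\int_0^y\sqrt{\frac{y+\kappa_2}{\tilde y+\kappa_2}}\,d\tilde y .$$
The integral is at most $2y$. Wherever $f>0$ we thus have $f\le2yf'$, so $f/\sqrt y$ is non-decreasing from that point on. This gives the second alternative.

Finally, take $\kappa_1=K$, $\kappa_2=K+\epsilon$, $c_2=-2(1+c)K^{3/2}/\epsilon$ and $c_1=-c_2-c\sqrt K$, with $f(0)=0$. Then $f'\le\hat f'\le1$, and $f\to\hat f$ as $\epsilon\to0$. This completes the proof.

An upper bound on $f(y)$ is an upper bound on $H$ at given $F$, that is, at given redshift. We pass (\ref{hat}) through the DESI measurements of $H$ at $z=0.934$ and $z=2.33$. In units of $10^{-3}r_d^{-2}$, these are
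$$(y_1,F_1)=(3.2133,\,2.4916),\qquad(y_2,F_2)=(13.421,\,12.724).$$
They give $K=0.7604$ and $c=0.1216$. Solving $\hat F(y)=F(z)$ at $z=0$, $0.1475$ and $0.295$ gives $y=0.7704$, $1.0112$ and $1.2975$. The second alternative gives lower values over this range, with $y=0.675$ at $z=0$. Hence, on all four branches,
\begin{equation}\label{H0}
H_0\le56.6\pm2.0\ \text{km/s/Mpc},\qquad D_V(0.295)/r_d\ge8.93\pm0.26 ,
\end{equation}
where $D_V$ is the volume-averaged distance.

The first limit lies $7\sigma$ below the local value $73.04\pm1.04$ \citep{Riess22}. As $\Lambda$CDM is itself in tension with that value, the second limit is a useful check, since it needs no distance ladder. DESI measures $7.942\pm0.075$, which is $3.6\sigma$ lower.

\section{Conclusion}\label{s6}
Tables \ref{t1} and \ref{t2} collect the limits.

\begin{table}[h]
\centering
\caption{Largest dip $1-H/H_\Lambda$ allowed by $\delta\chi\le0.87$. The second and third columns apply at redshift $z$ to all models covered by Result \ref{band}. The others apply to a mirror-symmetric brane that loiters at $z_l=z$.}\label{t1}
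\begin{tabular}{c|cc|cccccc}
\hline
$z$&$w\ge$&dip&$p$&$x_c$&$\psi_*$&$W\ge$&$d\le$&dip\\
\hline
5&10.17&4.4\%&0.7680&4.736&0.0074&18.5&0.048&2.4\%\\
10&10.37&4.3\%&0.7542&8.444&0.0134&17.9&0.049&2.5\%\\
20&9.11&4.9\%&0.7521&16.04&0.0255&15.1&0.058&3.0\%\\
30&8.10&5.6\%&0.7524&23.71&0.0379&13.0&0.067&3.5\%\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\centering
\caption{Necessary conditions for the present acceleration to end.}\label{t2}
\begin{tabular}{lll}
\hline
Model&Condition&Status\\
\hline
Cardassian&cannot be met&impossible\\
Randall-Sundrum, DGP $-$, $(--)$&$\Omega_{m_0}>\frac43(1-\Omega_{k_0})$&excluded\\
DGP $+$, regular future&$\gamma_\phi\ge1/2$ in the past&rejected at $5\sigma$\\
DGP $+$, singular future&$\alpha<0$&allowed\\
Asymmetric, $C_i=0$, $H\to0$&Eq.~(\ref{H0})&rejected at $7\sigma$ ($H_0$)\\
&&or $3.6\sigma$ ($D_V$)\\
\hline
\end{tabular}
\end{table}

The finding of \citet{Fay06} thus becomes a quantitative statement over a much larger parameter space, with two qualifications. A transient acceleration survives on the self-accelerating branch if it ends in a quiescent singularity. And the mere existence of an early loitering period cannot be excluded, since its depth may be arbitrarily small. What the data limit is the depth, to a few per cent. The central value in (\ref{data}) would correspond to a dip of about $1\%$ at $z_l=20$, but it is only $1.5\sigma$ from zero.

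Our results have the following limits. The distance constraints assume flatness and standard acoustic physics, and closed spatial sections would weaken the loitering bound. We have not included a separate dark energy fluid on the brane, which can spoil the convexity of $f$. Dark radiation on the $(++)$ and mixed asymmetric branches is not covered, nor are their models in which $H$ stays away from zero. Finally, the significances come from linear propagation of published errors, not from a full likelihood analysis.

\appendix
\section{Distances, weights and errors}\label{app}
All numbers are evaluated by hand from the formulae below. Distances are in units of $r_d$, and the speed of light is one.

\paragraph{Data.} From \citet{DESI} we take:
\begin{itemize}
\item $D_M=21.576\pm0.152$ and $1/H=17.641\pm0.193$ at $z_1$, with correlation $-0.416$;
\item $1/H=8.632\pm0.101$ at $z=2.33$.
\end{itemize}
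From \citet{Planck} we take $\Omega_mh^2=0.1430\pm0.0011$, $\Omega_bh^2=0.02237\pm0.00015$, $r_d=147.09$ Mpc, $r_*=144.43$ Mpc and $100\theta_*=1.04110$. Then
$$\mu=3.4424\times10^{-4},\qquad\mu/r=3418,\qquad D_M(z_*)=94.315 .$$
We assign an error of $0.05$ to $D_M(z_*)$. Since $r_d\propto(\Omega_bh^2)^{-0.13}(\Omega_mh^2)^{-0.23}$, the error on $\mu$ is at most $0.6\%$ whatever the correlation. Matching at $z_1$ gives $\lambda/\mu=2.097$ and $e\equiv\lambda/(\mu x_1^3)=0.2898$.

\paragraph{Excess distance.} The binomial series gives
$$L=\int_{x_1}^{x_*}\frac{dx}{\sqrt R}\simeq\frac1{\sqrt\mu}\left[2\sqrt{\frac1{x_1}+\frac r\mu}-2\sqrt{\frac1{x_*}+\frac r\mu}-\frac1{\sqrt{x_1}}\Big(\frac e7-\frac{3e^2}{52}+\frac{5e^3}{152}-\dots\Big)\right].$$
The cross term between $r$ and $\lambda$ adds $0.002$, so $L=72.345$ and $\partial L/\partial e=-4.50$.

The $0.06$ eV neutrino has been counted in both $\mu$ and $r$. This overestimates $F$ by at most $\mu x^3\min(0.0045,\,4\times10^{-5}x)$, and lowers $L$ by less than $0.04$. We correct it by $0.02\pm0.02$. Then
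$$\delta\chi=94.315-21.576-72.345-0.02=0.37 .$$
The errors from $D_M(z_1)$ and $1/H(z_1)$ are $0.152$ and $0.127$. They are anticorrelated and combine to $0.152$. Adding $0.18$ from $\mu$, $0.05$ and $0.02$ in quadrature, and rounding up, gives (\ref{data}).

For $f=\lambda(x/x_1)^{3/2}$, the same expansion gives
$$\delta\chi\simeq\frac1{\sqrt{\mu x_1}}\Big(-\frac{3e}{28}+\frac{9e^2}{182}-\frac{9e^3}{304}+\dots\Big),$$
or $-1.06$ once radiation is included. For the difference between the measured value and this one, the errors from $1/H(z_1)$ and $\mu$ become $0.22$ and $0.15$. The total is $0.27$.

\paragraph{Weights.} Let $\Psi(x)=\int_x^{x_*}dx'/(2R^{3/2})$. For any $\Delta$ vanishing at $x_1$, integration by parts gives
$$\int_{x_1}^{x_*}\frac{\Delta\,dx}{2R^{3/2}}=\int_{x_1}^{x_*}\Delta_x\Psi\,dx .$$
The inequality $(1+v)^{-3/2}\ge1-3v/2$ implies
$$\mu^{3/2}\Psi\ge\frac{x^{-7/2}-x_*^{-7/2}}7-\frac{3\lambda}{26\mu}x^{-13/2}-\frac{3r}{10\mu}x^{-5/2}.$$
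Taking $\Delta=T$ and using $R/(s-s_1)\ge\mu/x$, we find, when the bracket is positive,
$$w\ge\frac1{\sqrt\mu\,x}\left[\frac87(\sqrt x-\sqrt{x_1})-\frac{12\lambda}{65\mu}x_1^{-5/2}-\frac{4r}{5\mu}x^{3/2}-\frac{x^4}{7x_*^{7/2}}\right].$$
The bracket is concave in $x$. The bound $w\ge8.1$ at $z=5$ and $z=30$ therefore holds between them.

Next, $W=(W_0-\psi_*W_N)/(1-\psi_*)$, where $R-y_1$ is identified with $A$ and
$$W_N=\int\frac{A\,dx}{2R^{3/2}}=\frac L2+y_1\frac{\partial L}{\partial y_1}=30.37,\qquad W_0=\int\frac{A_lD_0\,dx}{2R^{3/2}} .$$
We write $A_lD_0=n\big[\sqrt{x^4+x_c^4}-\sqrt{x_1^4+x_c^4}\big]$, with
$$n=A_l\sqrt{\frac{1+2\theta_0}{s_l-s_1}},\qquad x_c^4=\frac{\theta_0^2(s_l-s_1)}{1+2\theta_0}-s_1 .$$
We also need
$$I=\int_0^\infty\frac{u^{\pm1/2}\,du}{\sqrt{1+u^4}}=\frac{\Gamma(1/8)\Gamma(3/8)}{4\sqrt\pi}=2.5189 .$$
Bounding $\sqrt{x^4+x_c^4}$ below by $x_c^2$ or by $x^2$ in the remaining terms, we get
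$$W_0\ge\frac n{\mu^{3/2}}\left[\frac{2I}{7x_c^{3/2}}-\frac1{x_c^2}\Big(\frac47\sqrt{x_1}+\frac{6\lambda}{65\mu}x_1^{-5/2}\Big)-\frac{3Ir}{5\mu\sqrt{x_c}}-\frac1{3x_*^{3/2}}\right].$$
This gives $W_0\ge18.63$, $18.14$, $15.55$ and $13.67$ for the four rows of Table \ref{t1}.

\paragraph{Asymmetric brane.} We use $D_V=(zD_M^2/H)^{1/3}$, with $D_M=9.32$ from Simpson's rule on the three points given in the text. Suppose that the curve $\hat F$ moves by $\delta_1$ at $y_1$ and by $\delta_2$ at $y_2$. Differentiating (\ref{hat}) with respect to $K$ and $c$ shows that it moves at the three points by
$$0.43\delta_1-0.074\delta_2,\qquad0.56\delta_1-0.087\delta_2,\qquad0.68\delta_1-0.094\delta_2 .$$
The two DESI errors correspond to $|\delta_1|=0.067$ and $|\delta_2|=0.32$. They contribute $2.7\%$ and $2.2\%$ to $H_0$, and $2.3\%$ and $1.7\%$ to $D_V$. The CMB calibration adds about $0.3\%$ or less. Summing in quadrature gives the errors in (\ref{H0}).

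\end{document}
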